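# Cramér's theorem without exponential moments: a necessary and sufficient condition in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The means of independent random vectors with a common law satisfy the large deviation upper bound for closed sets if the Laplace transform is finite near the origin. Dinwoodie showed in 1991 that this assumption is not necessary and that it cannot simply be dropped. This paper determines the laws on $\mathbb R^d$ for which the bound holds. The criterion consists of two tail estimates involving at most $2d+1$ observations. It covers every law in every dimension, including laws with mass on the boundary of their convex support. We also characterize the laws for which the bound holds for all Borel sets, a property studied by Slaby in 1988. The bound for closed sets is very sensitive. In $\mathbb R^3$ it may be destroyed by a perturbation with negligible tails which leaves the margins and the rate function unchanged.

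## 1. Introduction

Cramér's theorem describes the probability that the mean of $n$ independent observations lies in a given set. The rate of decay is governed by the convex conjugate $I$ of the logarithm of the Laplace transform. A simple example shows the difficulty caused by heavy tails. Start with a bounded vector $Y$ and attach a symmetric coordinate $Z$ without exponential moments. The rate function of $(Y,Z)$ depends neither on $Z$ nor on the way it is coupled to $Y$. We shall see that the coupling may nevertheless decide whether the theorem is true.

The lower bound for open sets and the upper bound for compact sets hold for all laws, by Bahadur and Zabell [2]. The upper bound for closed sets holds in dimension one, and under Cramér's condition that the Laplace transform is finite near the origin [7, Theorem 2.2.3 and Corollary 6.1.6]. Slaby [12] gave regularity conditions under which the upper bound holds for all Borel sets, and showed that for $d\ge2$ it may fail for an open set. Dinwoodie [8] found a closed set in $\mathbb R^3$ for which it fails, and also a law without Cramér's condition for which it holds for all closed sets. Mogul'skiĭ [10] considered the plane; see the remark in Section 3.1. Related exponential inequalities are in [4]. The necessary and sufficient conditions in [5] concern the local principle, which does not see unbounded sets.

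These papers leave open which laws satisfy Cramér's theorem. Our aim is to answer this question without any assumption on the law. The main obstacle in dimension three and higher is mass on the boundary of the convex support, where $I$ may be discontinuous.

The mixture construction behind Theorem 3.3 comes from the work of Balkema, Embrechts and Nolde [3] on the limit shape of sample clouds. They compare two ways of measuring the size of an observation. With block partitions, widely separated rings and mixtures, they show that mass which is negligible for one may govern the asymptotics for the other. Here the two sizes are the norm of an observation and its log-likelihood ratio under an exponential tilt. The faces of the convex support take over the role of the sensitive region around the coordinate planes in [3].

Three further ideas are borrowed. The envelope of a family of likelihood ratios is due to Shtarkov [11]. Lemma 2.2 is a form of the finite approximation property of Adams and Nobel [1]. Lemma 3.6 is the Helly-type bound on the number of support constraints of a convex program [6], which we use as in the sample compression argument of Littlestone and Warmuth [9].

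Section 2 introduces the tilts that matter. Section 3 contains the results and their proofs, and Section 4 some concluding remarks.

### Summary of notation

| Symbol | Description |
|---|---|
| $\lvert x\rvert$ | the maximum norm on $\mathbb R^d$ |
| $a^+,\ a^-$ | $\max(a,0)$ and $\max(-a,0)$ |
| $\ell_\lambda$ | the log-likelihood ratio of the tilt $\lambda$ |
| $T_c,\ H_c$ | the moderate tilts and their envelope (Definition 1) |
| $\kappa_R(\lambda)$ | the escape cost of $\lambda$ (Definition 2) |
| $p_n\lesssim e^{-an}$ | $\limsup_n n^{-1}\log p_n\le -a$ |

## 2. Preliminaries

### 2.1. Definitions and standard set-up

Let $X,X_1,X_2,\dots$ be independent with an arbitrary law $\mu$ on $\mathbb R^d$. Write $S_n=X_1+\dots+X_n$ and $\bar X_n=S_n/n$. Set
$$\Lambda(\lambda)=\log \mathbb Ee^{\lambda\cdot X},\qquad D=\{\Lambda<\infty\},\qquad \ell_\lambda(x)=\lambda\cdot x-\Lambda(\lambda),\qquad I=\sup_{\lambda\in D}\ell_\lambda .$$
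We are interested in the bound
$$\limsup_{n\to\infty}\frac1n\log\mathbb P\{\bar X_n\in F\}\le-\inf_F I .\tag{2.1}$$
We say that $\mu$ *satisfies Cramér's theorem* if (2.1) holds for all closed sets $F$. By [2], this is equivalent to the full large deviation principle with rate function $I$.

**Definition 1.** For $\lambda\in D$ let
$$\Delta(\lambda)=\tfrac12\Lambda(\lambda)-\Lambda(\lambda/2)=-\log\mathbb Ee^{\ell_\lambda(X)/2}.$$
For $c>0$ the set of *moderate tilts* and its *envelope* are
$$T_c=\{\lambda\in D:\Delta(\lambda)\le c\},\qquad H_c(x)=\sup_{\lambda\in T_c}\ell_\lambda(x).$$

Thus $T_c$ consists of the tilts whose Hellinger affinity with $\mu$ is at least $e^{-c}$. It contains the origin, so $H_c\ge0$. It may be unbounded, and $H_c$ may be infinite with positive probability.

**Definition 2.** For $\lambda\in D$ and $R\ge1$ the *escape cost* $\kappa_R(\lambda)$ is the least integer $j\ge1$ such that
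$$\mu\{x:\ |x|\ge Rj,\ \ell_\lambda(x)\ge-j\}\ge e^{-j}.$$
It is infinite if there is no such integer.

At the price $j$, both in log-probability and in log-likelihood, one observation can then move the sum over a distance $Rj$.

### 2.2. Moderate tilts

**Lemma 2.1.** *Let $c>0$ and $K=2c+\log4$.*

1. *If $I(y)>c$, then $H_c(y)>c$.*
2. *If $\lambda\in T_c$, then $\mu\{\ell_\lambda\ge-K\}\ge e^{-K}$.*

*Proof.* Take $\lambda$ with $\ell_\lambda(y)>c$. If $\lambda\notin T_c$, then $\ell_{\lambda/2}(y)=\ell_\lambda(y)/2+\Delta(\lambda)>c$. By dominated convergence $\Lambda(u\lambda)\to0$ for $u\downarrow0$. So repeated halving leads into $T_c$, which proves the first statement.

For the second, the Cauchy–Schwarz inequality and $\mathbb Ee^{\ell_\lambda(X)}=1$ give
$$e^{-c}\le \mathbb Ee^{\ell_\lambda(X)/2}\le e^{-K/2}+\mu\{\ell_\lambda\ge-K\}^{1/2}.$$
Now use $e^{-K/2}=e^{-c}/2$. ∎

The set $T_c$ need not be convex. The next two lemmas cover it by finitely many convex sets.

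**Lemma 2.2.** *Let $\pi$ be a finite measure on a finite-dimensional affine space, and let $\delta>0$. There are finitely many Borel sets of positive mass such that every set $\{f\ge0\}$, with $f$ affine and $\pi\{f\ge0\}\ge\delta$, contains one of them.*

*Proof.* We use induction on the dimension. Dimension zero is trivial. It suffices to consider $f$ in the unit sphere of the space of affine functions. By compactness, it suffices to treat a neighbourhood of each point $f_0$ of this sphere.

If $\pi\{f_0>0\}>0$, choose a compact set $G\subset\{f_0>0\}$ of positive mass. Then $G\subset\{f\ge0\}$ for $f$ near $f_0$.

Otherwise choose a compact subset of $\{f_0<0\}$ which misses less than $\delta/2$ of the mass of that set. Functions $f$ near $f_0$ are negative on this compact set. For such $f$, the inequality $\pi\{f\ge0\}\ge\delta$ implies $\pi\{f\ge0,\ f_0=0\}\ge\delta/2$. Apply the induction hypothesis on the hyperplane $\{f_0=0\}$. ∎

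**Lemma 2.3.** *For $c>0$ there are $c'>0$ and finitely many closed convex sets which cover $T_c$, each containing the origin and contained in $T_{c'}$.*

*Proof.* Apply Lemma 2.2 to $\mu$ with $\delta=e^{-K}$. For each of the resulting sets $G$ put
$$T(G)=\{\lambda\in D:\ell_\lambda\ge-K\text{ on }G\}.$$
This set contains the origin. It is closed and convex since $\Lambda$ is convex and lower semicontinuous. By Lemma 2.1 these sets cover $T_c$. For $\lambda\in T(G)$ we have $e^{-\Delta(\lambda)}\ge e^{-K/2}\mu(G)$. ∎

### 2.3. Further conventions

For fixed $\lambda\in D$ we have $\mathbb Ee^{\ell_\lambda(X)}=1$ and $\mathbb Ee^{\ell_\lambda(X)^+}\le2$. Hence for sums over at most $n$ observations
$$\mathbb P\Big\{\sum\ell_\lambda(X_i)\ge a\Big\}\le e^{-a},\qquad \mathbb P\Big\{\sum\ell_\lambda(X_i)^+\ge a\Big\}\le2^ne^{-a}.\tag{2.2}$$
The function $u\mapsto\Lambda(u\lambda)$ is continuous on $[0,1]$, and convexity gives
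$$\ell_{u\lambda}\ge u\,\ell_\lambda,\qquad 0\le u\le1.\tag{2.3}$$
In Section 3.4 we use that $I$ is finite on the interior of the convex hull of the support [13, Proposition 1]. Being convex, it is bounded on compact subsets of this interior.

## 3. Results

### 3.1. Preview

We ask three questions.

- **(Q.1)** Which laws satisfy (2.1) for all closed sets?
- **(Q.2)** Which laws satisfy (2.1) for all Borel sets?
- **(Q.3)** Can the answer to (Q.1) be read off from the margins, the rate function and the distribution of the envelope?

Our main result answers the first question.

**Theorem 3.1.** *A law $\mu$ on $\mathbb R^d$ satisfies Cramér's theorem if and only if for every $c>0$ and $\theta\in(0,1)$ there is $R\ge1$ such that, for all sufficiently large $t$,*
$$\mathbb P\{\ell_\lambda(X)>t\text{ for some }\lambda\in T_c\text{ with }\kappa_R(\lambda)\le t/R\}\le e^{-\theta t},\tag{A}$$
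$$\mathbb P\Big\{kH_c(\bar X_k)>t,\ \max_{i\le k}|X_i|>Rt\Big\}\le e^{-\theta t},\qquad k=1,\dots,2d+1.\tag{B}$$

Both events shrink as $R$ grows, so the two conditions may be checked separately. Under Cramér's condition $\kappa_R\equiv\infty$ for large $R$, and (B) follows from the tail bound on $|X|$. This recovers the classical theorem.

The second question has a simpler answer.

**Theorem 3.2.** *The bound (2.1) holds for all Borel sets if and only if $\mathbb Ee^{\theta H_c(X)}<\infty$ for all $c>0$ and $\theta\in(0,1)$.*

The answer to (Q.3) is negative. So no moment condition on the envelope can replace (A) and (B).

**Theorem 3.3.** *Let $Z$ have a continuous symmetric distribution on $\mathbb R$ with $\mathbb Ee^{u|Z|}=\infty$ for all $u>0$. Let $\eta>0$. There are a bounded random vector $Y$ in $\mathbb R^2$ and two couplings $\mu_0,\mu_1$ of $Y$ and $Z$, at total variation distance at most $\eta$, with the following properties.*

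1. *They have the same functions $\Lambda$ and $I$, and $H_c(X)$ has the same distribution under both for every $c$.*
2. *The law $\mu_0$ satisfies Cramér's theorem.*
3. *The law $\mu_1$ satisfies (B) for every $k$, but violates (A).*

Example 1 below satisfies (A) and violates (B). Hence neither condition can be omitted.

*Remark.* The abstract of [10] states that no assumption is needed for $d=2$. We do not rely on this statement, since it conflicts with the necessity of (B). Let $X=(Q!,Q!^2)$ with $\mathbb P\{Q=q\}=1/(q(q+1))$ for $q\ge1$, and let $\lambda_q=2\log q\,(2/q!,-1/q!^2)$. Then $\lambda_q\cdot X=2\log q\,(2r-r^2)$ with $r=Q!/q!$. This gives $\Lambda(\lambda_q)\le\log(q^{4/q}+1)\le2$ and $\Lambda(\lambda_q/2)\ge-\log2$. So $H_2(X)\ge2\log Q-2$, and (B) fails for $k=1$ and $\theta>1/2$.

### 3.2. Rings

A closed set may be assembled from compact pieces in rings which move off to infinity. The pieces are unrelated, and each can serve its own sample size.

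**Proposition 3.4.** *The law $\mu$ satisfies Cramér's theorem if and only if for every $c>0$*
$$\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\log\mathbb P\{I(\bar X_n)>c,\ |\bar X_n|>R\}\le-c.\tag{3.1}$$

*Proof.* Let $F$ be closed and $0<c<\inf_FI$. The compact set $F\cap\{|y|\le R\}$ is covered by finitely many open halfspaces $\{\ell_\lambda>c\}$. By (2.2), each contains $\bar X_n$ with probability at most $e^{-cn}$. So (3.1) implies (2.1).

Conversely, suppose that the limit in (3.1) exceeds $-c+\delta$ for some $\delta>0$. By inner regularity there are integers $n_m\ge m$ and compact sets $F_m\subset\{y:I(y)>c,\ |y|>m\}$ with
$$\mathbb P\{\bar X_{n_m}\in F_m\}>e^{-(c-\delta)n_m}.$$
The union of the sets $F_m$ is closed and violates (2.1). ∎

Next we complete a few exceptional observations to a sample whose mean lies far out.

**Proposition 3.5.** *Suppose $\mu$ satisfies Cramér's theorem. Let $c>0$, $\theta\in(0,1)$ and $k\ge1$. Let $W(t,R)$ be the open set of all $(x_1,\dots,x_k)$ for which some $\lambda\in T_c$ satisfies $\sum_i\ell_\lambda(x_i)>t$ and at least one of*
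$$|x_1+\dots+x_k|>Rt,\qquad \kappa_R(\lambda)\le t/R.$$
*Then there is $R$ such that $\mu^{\otimes k}(W(t,R))\le e^{-\theta t}$ for all large $t$.*

*Proof.* Take $K$ from Lemma 2.1, and choose $r$ with $\mu\{|x|>r\}\le e^{-K}/2$. For $\lambda\in T_c$ the set
$$O_\lambda=\{x:\ell_\lambda(x)\ge-K,\ |x|\le r\}$$
has mass at least $e^{-K}/2$. Choose $M$ with
$$(1-\theta)M>2K+4+\log(4d).\tag{3.2}$$
Let $R\ge2M$ be so large that $\mu\{|x|\ge R\}<1/e$. Then $\kappa_R\ge2$. For large $t$ put $n=\lfloor t/M\rfloor$. Condition on $(X_1,\dots,X_k)=(x_1,\dots,x_k)\in W(t,R)$, and choose a corresponding $\lambda$.

If $|x_1+\dots+x_k|>Rn/2$, we require the other $n-k$ observations to lie in $O_\lambda$.

Otherwise $j=\kappa_R(\lambda)\le t/R\le n$. There is a signed coordinate vector $z$ such that the set $\{x:z\cdot x\ge Rj,\ \ell_\lambda(x)\ge-j\}$ has mass at least $e^{-j}/(2d)$. Put $m=\lceil n/j\rceil$. Then $n\le mj\le2n$, and $m\le n-k$ for large $t$. We require the next $m$ observations to lie in this set and the remaining ones in $O_\lambda$.

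In both cases the requirement has conditional probability at least $e^{-2n}(e^{-K}/(4d))^n$. It implies
$$\sum_{i\le n}\ell_\lambda(X_i)>(M-K-2)n,\qquad |S_n|\ge(R/2-r)n.$$
Put $c_1=M-K-2$. Fubini's theorem gives
$$\mathbb P\{I(\bar X_n)>c_1,\ |\bar X_n|\ge R/2-r\}\ge\mu^{\otimes k}(W(t,R))\,e^{-(K+2+\log(4d))n}.$$
Suppose no $R$ has the stated property. Then for $c_1$ the limit in (3.1) is at least $-(\theta M+K+2+\log(4d))$. By (3.2) this exceeds $-c_1$, contradicting Proposition 3.4. ∎

*Proof of Theorem 3.1, necessity.* Condition (A) is contained in the case $k=1$ of Proposition 3.5.

For (B) we have to allow for large observations which cancel. Fix $k$ and $\theta'\in(\theta,1)$. By Proposition 3.5 there are $R_0$ and $C$ such that for $1\le m\le k$ and all real $u\le t$
$$\mathbb P\{mH_c(\bar X_m)>u,\ |S_m|>R_0t\}\le Ce^{-\theta'u}.\tag{3.3}$$
Consider the event $\{kH_c(\bar X_k)>t,\ |X_1|>2R_0t\}$. The part on which $|S_k|>R_0t$ is bounded by (3.3).

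On the remaining part $k\ge2$, and both $X_1$ and $S_k-X_1$ have norm greater than $R_0t$. Put
$$U=H_c(X_1),\qquad U'=\sup_{\lambda\in T_c}\sum_{i=2}^k\ell_\lambda(X_i).$$
These variables are nonnegative and $U+U'>t$. So $U>j-1$ and $U'>t-j-1$ for some integer $j\in[0,t]$. By independence and (3.3), this part has probability at most $(t+1)C^2e^{2-\theta't}$.

Summing over the $k$ choices of the large observation gives (B) with $R=2R_0$. ∎

*Proof of Theorem 3.2, necessity.* Suppose $\mathbb Ee^{\theta H_c(X)}=\infty$. Then for $\theta'\in(\theta,1)$ we have $\mathbb P\{H_c(X)>t\}>e^{-\theta't}$ for arbitrarily large $t$. Choose $M$ with $(1-\theta')M>2K$ and put $n=\lfloor t/M\rfloor$.

Given $X_1$ with $H_c(X_1)>t$, choose $\lambda\in T_c$ with $\ell_\lambda(X_1)>t$. Require $\ell_\lambda(X_i)\ge-K$ for $2\le i\le n$. By Lemma 2.1,
$$\mathbb P\{I(\bar X_n)>M-K\}\ge e^{-\theta't-Kn}.$$
So (2.1) fails for the set $\{I>M-K\}$. ∎

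### 3.3. Block partitions

For the converse we partition the space of vectors $(\ell_\lambda(X_1),\dots,\ell_\lambda(X_n))$ into cubes of side $1/n$. We retain only the lower corner of the cube which contains this vector. The tilt is then replaced by one which does at least as well as this corner and depends on only a few observations.

Throughout this subsection $c>0$ is fixed and $L=c+1$. Let $T\subset T_{c'}$ be one of the convex sets in Lemma 2.3. By Lemma 2.1, the event $\{I(\bar X_n)>c\}$ is contained in the union, over these finitely many sets $T$, of the events
$$\Omega_n=\Big\{\sum_{i\le n}\ell_\lambda(X_i)>cn\text{ for some }\lambda\in T\Big\}.$$

**Definition 3.** A *constraint* is a pair $(E,b)$, where $E\subset\{1,\dots,n\}$ has between $1$ and $d+1$ elements, and the *level* $b$ lies in $n^{-1}\mathbb Z\cap[-2Ln,2Ln]$. A tilt $\lambda$ *satisfies* the constraint if $\sum_{i\in E}\ell_\lambda(X_i)\ge b$.

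A *code* is a set of at most $d$ constraints. Its *support* is the union of their index sets. Its *value* is the point of least Euclidean norm among the $\lambda\in T$ which satisfy these constraints, provided there are any. A code is *simple* if its index sets are distinct singletons.

The number of codes is polynomial in $n$. The value of a code is a Borel function of the observations in its support. Indeed, the feasible pairs of observations and tilts form a closed set, so the least norm is lower semicontinuous and the value has a Borel graph. The observations outside the support are independent of the value, so (2.2) applies to them conditionally.

**Lemma 3.6.** *Suppose some $\lambda\in T$ satisfies a family of constraints. Then there is a code drawn from this family whose value satisfies the whole family.*

*Proof.* Each constraint defines a closed convex subset of $T$. Let $\lambda^*$ be the point of least norm in their intersection. If $\lambda^*=0$, take the empty code.

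Otherwise these sets and the open ball $\{\lambda:\|\lambda\|_2<\|\lambda^*\|_2\}$ have no common point. By Helly's theorem, at most $d+1$ of them already have no common point. The ball must be among these. The others form a code with value $\lambda^*$. ∎

Below, *rounding* means rounding down to $n^{-1}\mathbb Z$. Rounding at most $n$ numbers lowers their sum by at most one.

The first consequence is that a tilt can favour only $d$ observations strongly.

**Lemma 3.7.** *Let $G_n$ be the event that some $\lambda\in T$ satisfies $\sum_{i\notin J}\ell_\lambda(X_i)^+>Ln$ for every set $J$ of at most $d$ indices. Then $\mathbb P(G_n)\lesssim e^{-cn}$.*

*Proof.* Take such a $\lambda$. For each $i$ with $\ell_\lambda(X_i)>0$ impose the constraint $(\{i\},b_i)$, where $b_i$ is obtained by rounding $\min(\ell_\lambda(X_i),Ln)$. Lemma 3.6 gives a simple code, with support $J$ and value $\lambda^*$, such that
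$$\sum_{i\notin J}\ell_{\lambda^*}(X_i)^+\ge Ln-1.$$
For a fixed code this has probability at most $2^ne^{1-Ln}$ by (2.2). Sum over the codes. ∎

Consider a simple code with support $J$ and value $\lambda^*$. Let $s$ be the sum of the positive parts of its levels. We call the code *successful* if
$$\sum_{i\notin J}\ell_{\lambda^*}(X_i)\ge cn-1-s\qquad\text{or}\qquad\sum_{i\notin J}\ell_{\lambda^*}(X_i)^+\ge Ln-1-s.\tag{3.4}$$

**Lemma 3.8.** *On $\Omega_n$ there is a successful simple code whose value satisfies $\sum_{i\le n}\ell_{\lambda^*}(X_i)^-\le Ln+1$.*

*Proof.* Take $\lambda\in T$ with $\sum\ell_\lambda(X_i)>cn$. If $\sum\ell_\lambda(X_i)^+\le Ln$, keep $\lambda$. Otherwise replace it by $u\lambda\in T$, where $u\in(0,1)$ is chosen by continuity so that $\sum\ell_{u\lambda}(X_i)^+=Ln$. By (2.3) the sum of the log-likelihood ratios remains positive.

In both cases the positive parts and the negative parts each have sum at most $Ln$. Round all $n$ values, impose the corresponding constraints on the single indices, and apply Lemma 3.6. The first case gives the first inequality in (3.4), and the second case the second. ∎

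**Lemma 3.9.** *Let $\theta\in(0,1)$ and $\varepsilon>0$. Let $B_n\subset T$ be Borel sets such that, for large $n$ and all $t\ge\varepsilon n$,*
$$\mathbb P\{\ell_\lambda(X)>t\text{ for some }\lambda\in B_n\}\le e^{-\theta t}.$$
*Then the probability that some successful simple code has its value in $B_n$ is $\lesssim e^{-(\theta c-d\varepsilon)n}$.*

*Proof.* Fix a simple code with support $J$ and levels $b_i$. Suppose its value lies in $B_n$. For each $i\in J$ with $b_i>\varepsilon n+1$, the observation $X_i$ then lies in the deterministic set
$$\bigcup_{\lambda\in B_n}\{\ell_\lambda>b_i-1\}.$$
By independence, this has probability at most $\exp(-\theta s+d(\varepsilon n+1))$.

Given the observations in $J$, the event (3.4) has probability at most
$$2\min(1,e^{1+s-cn})\le2e^{\theta(1+s-cn)}$$
by (2.2). Multiply the two bounds and sum over the codes. ∎

*Proof of Theorem 3.2, sufficiency.* The moment condition gives $\mathbb P\{H_{c'}(X)>t\}\le e^{-\theta t}$ for all large $t$. Apply Lemma 3.8, and Lemma 3.9 with $B_n=T$. Letting $\theta\uparrow1$ and $\varepsilon\downarrow0$ gives $\mathbb P\{I(\bar X_n)>c\}\lesssim e^{-cn}$. A Borel set $F$ is contained in $\{I>c\}$ whenever $c<\inf_FI$. ∎

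*Proof of Theorem 3.1, sufficiency.* Fix $\theta\in(0,1)$ and $\varepsilon\in(0,c)$. Choose $R\ge1$ such that (A) and (B) hold for $c'$ and $\theta$. We shall find $R'$ such that
$$\mathbb P(\Omega_n\cap\{|S_n|>R'n\})\lesssim e^{-(\theta c-d\varepsilon)n}.\tag{3.5}$$
Letting $\theta\uparrow1$ and $\varepsilon\downarrow0$ then gives (3.1), and Proposition 3.4 completes the proof. Call an observation *far* if its norm exceeds $Rcn$.

*Case 1: some observation is far.* Let $G_n'$ be the event that $\sum_{i\in E}\ell_\lambda(X_i)>cn$ for some $\lambda\in T$ and some set $E$ of at most $2d+1$ indices which includes a far observation. Condition (B) with $t=cn$ gives $\mathbb P(G_n')\lesssim e^{-\theta cn}$. In view of Lemma 3.7, we may work outside $G_n\cup G_n'$.

Take $\lambda\in T$ with $\sum\ell_\lambda(X_i)>cn$. There is a set $E_0$ of at most $d+1$ indices, including a far observation, such that
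$$\sum_{i\notin E_0}\ell_\lambda(X_i)^+\le Ln.$$
Put $a_0=\sum_{i\in E_0}\ell_\lambda(X_i)$. Outside $G_n'$ we have $a_0\le cn$. Since the total sum exceeds $cn$, it follows that
$$a_0>-n,\qquad\sum_{i\notin E_0}\ell_\lambda(X_i)^-<Ln.$$
So $a_0$ and the numbers $\ell_\lambda(X_i)$, $i\notin E_0$, all lie in $[-Ln,Ln]$. The individual terms of $a_0$ may be much larger, which is why we keep them together.

Round these numbers to $b_0$ and $b_i$, and impose the constraints $(E_0,b_0)$ and $(\{i\},b_i)$ for $i\notin E_0$. Lemma 3.6 gives a code with value $\lambda^*$. Let $E$ be the union of $E_0$ and its support, so that $E$ has at most $2d+1$ elements. Put $s=b_0+\sum_{i\in E\setminus E_0}b_i$. Then $s\le cn$, because we are outside $G_n'$, and
$$\max_{i\in E}|X_i|>Rcn,\qquad\sum_{i\in E}\ell_{\lambda^*}(X_i)\ge s,\qquad\sum_{i\notin E}\ell_{\lambda^*}(X_i)\ge cn-1-s.\tag{3.6}$$

There are polynomially many choices of $E_0$, the code and $s$. Fix one. The first two conditions in (3.6) depend only on the observations in $E$. Given these observations, the third has probability at most $e^{1+s-cn}$.

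If $s\le\varepsilon n$, this is at most $e^{1-(c-\varepsilon)n}$. If $\varepsilon n<s\le cn$, condition (B) with $t=s-1$ bounds the probability of the first two conditions by $e^{-\theta(s-1)}$. The product is then at most $e^{2-\theta cn}$. So Case 1 obeys the bound in (3.5), for every $R'$.

*Case 2: no observation is far.* Take a code as in Lemma 3.8, with support $J$ and value $\lambda^*$. Put
$$B_n=\{\lambda\in T:\kappa_R(\lambda)\le\varepsilon n/R\}.$$
By (A), these sets satisfy the assumption of Lemma 3.9. That lemma deals with the event $\lambda^*\in B_n$.

It remains to treat $\kappa_R(\lambda^*)>\varepsilon n/R$. Define
$$m(x)=\big\lfloor\min(|x|,\varepsilon n)/R\big\rfloor,\qquad V(x)=m(x)\,\mathbf 1\{\ell_{\lambda^*}(x)\ge-m(x)\}.$$
For a fixed code, condition on the observations in $J$. By Definition 2, $\mu\{V=j\}<e^{-j}$ for $1\le j\le\varepsilon n/R$. The function $V$ takes no larger values. Hence
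$$\int e^{V/2}\,d\mu\le\sum_{j\ge0}e^{-j/2}<e.\tag{3.7}$$

On the other hand, $m\le V+\ell_{\lambda^*}^-$. Also $m(x)\ge\gamma|x|-1$ for $|x|\le Rcn$, where $\gamma=\varepsilon/(R^2c)$. If $|S_n|>R'n$, then $\sum_{i\notin J}|X_i|\ge(R'-dRc)n$, since no observation is far. Together with Lemma 3.8 this gives
$$\sum_{i\notin J}V(X_i)\ge\big(\gamma(R'-dRc)-1-L\big)n-1.$$
Choose $R'$ so that the right side is at least $2(c+1)n$ for all $n\ge1$. By (3.7) and Markov's inequality, the conditional probability of this event is at most $e^{-cn}$. Summing over the codes proves (3.5). ∎

### 3.4. Mixtures

We now use the mixture construction of [3, Section 3.3]. Under $\mu_0$ the large values of $Z$ are attached to an interior point of the convex support of $Y$. We move a negligible part of them to a boundary point. The scales of the moved mass alternate with the scales at which the envelope is large.

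*Proof of Theorem 3.3.* Choose $z_0$ with $\mathbb P\{|Z|>z_0\}=1/4$. Since $Z$ has no exponential moment, we may choose integers $j_m$, reals $z_m$ and integers $N_m\ge16$ inductively such that, with $t_m=\log N_m$,
$$\mathbb P\{mj_m\le|Z|<z_m\}\ge me^{-j_m},\qquad t_m\ge mz_m,\qquad j_{m+1}>mt_m.$$
Take $j_1>\max(z_0,2)$ so large that $w=\sum_me^{-j_m}\le\min(\eta/2,1/4)$.

*The two laws.* Let $y^*=(0,1/2)$. The law $\nu$ of $Y$ has mass $1/4$ at $y^*$ and mass $1/8$ at each of the points $(\pm1,1)$. Its $m$th *stage* consists of the atoms
$$y_q=(1/q!,\,1/q!^2),\qquad N_m<q\le2N_m,$$
each of mass $N_m^{-2}$. The $m$th stage thus has mass $e^{-t_m}$. The remaining mass, at least $1/4$, lies at the origin. The point $y^*$ is interior to the convex hull $C$ of the support.

Let $\pi$ be the law of $Z$ given $|Z|\le z_0$. Under $\mu_0$, put $Y=y^*$ when $|Z|>z_0$. On the complement, let $Y$ have the law $\nu$ conditioned on $Y\ne y^*$, independently of $Z$.

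Let $\pi_m$ be the restriction of the law of $Z$ to the window $\{mj_m\le|z|<z_m\}$, rescaled to have mass $e^{-j_m}$. The windows are disjoint and the scale factor is at most $1/m$. So $\pi^o=\sum_m\pi_m$ has tails which are negligible compared with those of $Z$. Define
$$\mu_1=\mu_0+(\delta_0-\delta_{y^*})\otimes(\pi^o-w\pi).$$
This is a probability measure. It gives $Y$ and $Z$ the same laws as $\mu_0$, and its distance from $\mu_0$ is at most $2w$.

For both laws $D=\mathbb R^2\times\{0\}$. So $\Lambda$, $I$ and $H_c$ are determined by $\nu$, and $\ell_\lambda$, $I$ and $H_c$ are functions of $y$ alone. This proves the first statement.

*The law $\mu_0$.* The set $y^*/k+(1-1/k)C$ is a compact subset of the interior of $C$. Hence there are constants $C_k$ such that
$$\sum_{i\le k}\ell_\lambda(v_i)\le C_k\qquad\text{if }\lambda\in D,\ v_1,\dots,v_k\in C\text{ and some }v_i=y^*.\tag{3.8}$$
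Let $R=\max(z_0,1)+1$. Almost surely, an observation of norm at least $R$ has $Y=y^*$. By (3.8) the event in (B) is null for large $t$.

If $\kappa_R(\lambda)\le t/R$, then $\ell_\lambda(y^*)\ge-t/2$. By (3.8), $\ell_\lambda\le C_2+t/2$ on $C$. So the event in (A) is also null for large $t$, and Theorem 3.1 gives the second statement.

*The law $\mu_1$ violates (A).* For $y_q$ in stage $m$ put $\lambda_q=2t_m(2q!,-q!^2,0)$. At a point $(\tau,\tau^2)$ the corresponding linear form equals $2t_m(2r-r^2)$, where $r=q!\,\tau$.

This value is $2t_m$ at $y_q$. It is at most $4t_m/N_m\le1$ at the atoms $y_p$ with $p>q$, and the form is nonpositive at all other atoms. Therefore
$$\Lambda(\lambda_q)\le\log(e+1)\le2,\qquad\Lambda(\lambda_q/2)\ge-\log4.$$
It follows that $\lambda_q\in T_3$, that $\ell_{\lambda_q}(y_q)\ge2t_m-2$, and that $\ell_{\lambda_q}(0)\ge-2$.

Let $R$ be given and $m\ge R$. The component $\delta_0\otimes\pi_m$ of $\mu_1$ shows that $\kappa_R(\lambda_q)\le j_m$. Put $t=2t_m-3$. For large $m$ we have $j_m\le t/R$. The event in (A), with $c=3$, then contains the whole of stage $m$. Its probability is at least $e^{-t_m}>e^{-2t/3}$.

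*The law $\mu_1$ satisfies (B).* Fix $c$ and $k$, and take $R=1$. Let $t$ be large, and let $m$ be the least index with $z_m>t$. By (3.8), the event in (B) requires both of the following.

First, some observation with $Y=0$ has its last coordinate in a window of index at least $m$. This has probability at most $2ke^{-j_m}$, which is less than $e^{-t}$ if $t\le j_m/2$.

Second, $H_c(X_i)>t/k$ for some $i$. At an atom $y$ of $\nu$ we have $H_c(y)\le-\log\nu\{y\}$. So $Y_i$ lies in a stage $m'$ with $2kt_{m'}>t$. If $t>j_m/2$, then $t>(m-1)t_{m-1}/2\ge2kt_{m-1}$, and hence $m'\ge m$. This has probability at most $2ke^{-t_m}\le2ke^{-mt}\le e^{-t}$.

In either range of $t$ we obtain (B). ∎

**Example 1.** Condition (A) does not imply (B). Take $Z$ as in Theorem 3.3, and choose $z_0$ with $\mathbb P\{|Z|>z_0\}=1/2$. Let $U$ be an independent uniform angle. Put $Y=(\cos U,\sin U,1)$ if $|Z|>z_0$, and $Y=0$ otherwise. Let $X=(Y,Z)\in\mathbb R^4$.

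For an angle $\alpha$ and $t>0$ consider $\lambda=(u\cos\alpha,u\sin\alpha,t-u,0)$. As $u\to\infty$, both $\Lambda(\lambda)$ and $\Lambda(\lambda/2)$ tend to $-\log2$. So eventually $\lambda\in T_1$, and $\ell_\lambda>t$ at the point of the circle with angle $\alpha$. Hence $H_1=\infty$ on the circle. Since $Z$ has no exponential moment, (B) fails for $k=1$.

Now let $R=\max(z_0,1)+2$ and $j=\kappa_R(\lambda)\le t/R$. On the circle $\ell_\lambda$ has the form
$$g-a\sin^2((U-\alpha)/2),\qquad a\ge0.$$
The arc on which $\ell_\lambda\ge-j$ has relative length at least $e^{-j}$. Suppose $g\ge j$. Since $\sin(x/8)\le\frac12\sin(x/2)$ on $[0,\pi]$, we have $\ell_\lambda\ge g/2$ on the concentric arc of a quarter of that length. Thus
$$1=\mathbb Ee^{\ell_\lambda(X)}\ge e^{g/2-j}/8.$$
In all cases $g\le2j+5\le2t/3+5$. Also $\ell_\lambda(0)\le\log2$. So the event in (A) is null for large $t$.

## 4. Discussion

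Cramér's theorem fails when two things happen together at too small a price. Some tilt must assign the sample a large likelihood ratio, and the mean must leave every bounded set. The first alone violates the bound for Borel sets, which is why Theorem 3.2 involves only the envelope. The second is needed to make the offending set closed.

There are two ways for the mean to escape.

1. A single observation carries it away. This observation may itself help to select the tilt, so it has to be examined jointly with a bounded number of others. Condition (B) does this.
2. Many observations of intermediate size carry it away. By Lemma 3.6, almost all of them are independent of the tilt. Their effect is measured by the escape cost in condition (A).

The distinction resembles the one between extreme and intermediate order statistics in [3]. As in that paper, a component which is invisible among the extremes may be decisive at the intermediate level.

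The number $2d+1$ comes from two applications of Helly's theorem. We do not know the least number of observations that suffices in (B). The proof gives no result in infinite dimension.

## References

[1] Adams, T.M. and Nobel, A.B. (2012). Uniform approximation of Vapnik–Chervonenkis classes. *Bernoulli* **18** 1310–1319.

[2] Bahadur, R.R. and Zabell, S.L. (1979). Large deviations of the sample mean in general vector spaces. *Ann. Probab.* **7** 587–621.

[3] Balkema, G., Embrechts, P. and Nolde, N. (2012). Sensitivity of the limit shape of sample clouds from meta densities. *Bernoulli* **18** 1386–1404.

[4] Borovkov, A.A. and Mogul'skiĭ, A.A. (2011). Chebyshev type exponential inequalities for sums of random vectors and random walk trajectories. *Teor. Veroyatn. Primen.* **56** 3–29.

[5] Borovkov, K. (2026). On necessary and sufficient conditions for the local large deviation principle. arXiv:2604.22257.

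[6] Calafiore, G. and Campi, M.C. (2005). Uncertain convex programs: randomized solutions and confidence levels. *Math. Program.* **102** 25–46.

[7] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. New York: Springer.

[8] Dinwoodie, I.H. (1991). A note on the upper bound for i.i.d. large deviations. *Ann. Probab.* **19** 1732–1736.

[9] Littlestone, N. and Warmuth, M. (1986). Relating data compression and learnability. Technical report, Univ. California, Santa Cruz.

[10] Mogul'skiĭ, A.A. (2013). On the upper bound in the large deviation principle for sums of random vectors. *Mat. Tr.* **16** 121–140. Translation in *Siberian Adv. Math.* **24** (2014) 140–152.

[11] Shtarkov, Yu.M. (1987). Universal sequential coding of single messages. *Probl. Inf. Transm.* **23** 175–186.

[12] Slaby, M. (1988). On the upper bound for large deviations of sums of i.i.d. random vectors. *Ann. Probab.* **16** 978–990.

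[13] Vysotsky, V. (2020). When is the rate function of a random vector strictly convex? arXiv:2009.06809.
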